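\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Rational Points on Three Quadrics\\ via the Hasse--Minkowski Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $K$ be a number field, and consider the variety
\[X:\; Q_1=Q_2=Q_3=0\]
cut out by three quadratic forms over $K$ in $n$ variables. We call a
system of forms \emph{nonsingular} if its gradients are linearly
independent at every non-trivial common zero over the algebraic
closure. Our subject is the Hasse principle and weak approximation for
$X$ under this hypothesis.

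For one form these questions are settled by the Hasse--Minkowski
theorem. For pairs of forms over $\Q$, Mordell \cite{mord} and
Swinnerton-Dyer \cite{SD} found rational zeros by elementary
arguments, in 13 and 11 variables respectively. The later results lie
much deeper. Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer
\cite{CTSSD} reached 9 variables in the course of their work on
Ch\^atelet surfaces, and Heath-Brown \cite{HB8} built on this to
handle 8 (see \cite{CT} for another proof). A recent preprint of Wei
\cite{wei} treats 7. For three forms the circle method of Birch
\cite{birch} and Skinner \cite{skin} needs $n\ge 27$, although Kim and
Yeon \cite{KY} have now combined it with homogeneous dynamics to
obtain an asymptotic formula for $n\ge 13$ when $K=\Q$. For general
$K$ one has the following theorem of Heath-Brown \cite{HB3}.

\begin{theorem}\label{main}
If $Q_1,Q_2,Q_3$ is a nonsingular system in $n\ge 19$ variables over a
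number field $K$, then the Hasse principle and weak approximation hold
for $X$.
\end{theorem}

Heath-Brown deduces this from his theorem on pairs in 8 variables, by
finding a suitable $\Proj^7$ on one of the quadrics. The deduction
uses dimension counts on Fano varieties, dual varieties, and a theorem
of Ax--Kochen type for three $p$-adic forms. We give a short proof
which needs none of these, and which does not quote any result on
pairs of forms over $K$. The only local-to-global principle we assume
is the Hasse--Minkowski theorem.

The plan is to choose a basis $Q,F,G$ for the system, and to find a
$\Proj^3$ defined over $K$, lying on both $F=0$ and $G=0$, on which
$Q$ has zeros everywhere locally. We build this space one point at a
time. Each point costs three variables, so that we have to solve pairs
of equations in $n$, $n-3$, $n-6$ and $n-9$ variables. These pairs
yield to the same device, with one quadric in place of two, and a
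single result (Lemma \ref{key}) serves both purposes. It covers all
nonsingular pairs in at least 11 variables, and enough of those in 10.

Several of the ideas have earlier sources. Restricting one form to a
space on which another vanishes is Mordell's method, and the use of a
$\Proj^3$ for this goes back to Swinnerton-Dyer. Linear spaces are
built up inductively by Leep \cite{leep}, and Im and Larsen \cite{IL}
prove weak approximation by an elementary induction for systems of
large rank. The closest work is that of Browning, Chan and Rome
\cite{BCR}. They construct linear spaces on two quadrics point by
point, using \cite{CTSSD} and \cite{HB8} at each step, and they prove
a uniform local solubility result akin to our Lemma \ref{unif}.

We shall quote the following classical facts. The \emph{index} of a
nonsingular form is the number of hyperbolic planes that it splits
off.
\begin{enumerate}
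\item[(A)] (Hasse--Minkowski and the local theory
\cite[Chapter VI]{lam}.) Nonsingular quadrics of positive dimension
satisfy the Hasse principle and weak approximation. The index of a
nonsingular form over $K$ is the least of its indices over the
completions $K_v$. Its anisotropic part over $K_v$ has dimension at
most 2 for almost all $v$. For every finite $v$ this part has
dimension at most 4, and it has square determinant if the dimension
is 4.
\item[(B)] (Demyanov \cite{dem}, see also \cite{BLM}.) If $v$ is
finite, two quadratic forms over $K_v$ in at least 9 variables have a
non-trivial common zero.
\item[(C)] (Brickman \cite{brick}.) A pair $(F,G)$ of real quadratic
forms in at least 3 variables maps the unit sphere onto a convex set.
If every non-trivial combination of $F$ and $G$ takes a negative
value, the origin is therefore interior to this set. Then $(F,G)$
takes every value in $\R^2$, including $0$, on non-zero vectors.
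\item[(D)] (Lang--Weil \cite{LW}.) A geometrically integral variety in
$\Proj^{n-1}$ over $\mathbb{F}_q$, defined by equations of degree at
most 2, has a smooth $\mathbb{F}_q$-point if $q$ is large enough in
terms of $n$.
\end{enumerate}

We also recall that a complete intersection of positive dimension
which is smooth in codimension one is normal and connected, and hence
geometrically integral
\cite[Proposition II.8.23 and Exercise III.5.5]{hart}. On such a
variety every neighbourhood of a smooth $K_v$-point is Zariski-dense,
by the implicit function theorem. A point chosen by weak approximation
may therefore be taken to be \emph{generic}, by which we mean that it
avoids any prescribed proper closed subset. Finally, our linear spaces
are vector spaces, but we call those of dimension 1, 2 and 3 points,
lines and planes. The dimension of a variety is its projective
dimension.

\section{Geometric Preliminaries}

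We use the same letter for a quadratic form and its symmetric matrix.
We write $Q(x,y)=x^TQy$, and regard $Qx$ as a linear form. Our first
lemma is a well-known easy case of Zak's theorem on tangencies, see
\cite[\S 7]{FL}.

\begin{lemma}\label{zak}
Let $\bQ=(Q_1,\ldots,Q_r)$ be a nonsingular system with zero locus
$X$, over an algebraically closed field of characteristic other than
$2$. Let $M$ be a subspace of codimension $c$. Then the points
$[x]\in X$ for which $Q_1x,\ldots,Q_rx$ become linearly dependent on
$M$ form a set of dimension at most $c-1$.
\end{lemma}

Since the system is nonsingular, $([x],[t])\mapsto[(t.\bQ)x]$ is a
morphism from $X\times\Proj^{r-1}$ to the projective space of linear
forms. It pulls $\mathcal{O}(1)$ back to the ample bundle
$\mathcal{O}(1,1)$, so it contracts no curve and has finite fibres.
The linear forms vanishing on $M$ make up a $\Proj^{c-1}$, and our set
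is the projection to $X$ of its preimage. This proves the lemma.
\bigskip

For the rest of this section the characteristic is zero. We shall use
Bertini's theorem in the following form: for a generic vector $u$, the
forms $t.\bQ$ with $t.u=0$ give a nonsingular system of $r-1$ forms.
Indeed a generic $u$ is a regular value of the map $\bQ$. A zero of
the smaller system satisfies either $\bQ(x)=0$ or, after scaling,
$\bQ(x)=u$, and in both cases all $r$ gradients are independent. In
particular a generic combination of a nonsingular pair is a
nonsingular form.

Now let $\bF$ be a nonsingular system of $s$ forms in $n$ variables,
where $s=1$ or $2$, and let $Y$ be its zero locus. If $\bF$ vanishes
on a subspace $\Lambda$ we put
\[\Lambda^{\perp}=\{z:\,\bF(e,z)=0\mbox{ for all }e\in\Lambda\}.\]
Then $\bF$ induces a system on $\Lambda^{\perp}/\Lambda$, whose zero
locus we call $Y_\Lambda$. The points $[e]$ of $Y_\Lambda$ correspond
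to the spaces $\Lambda'=\Lambda+\langle e\rangle$, of one more
dimension, on which $\bF$ vanishes.

\begin{definition}
We say that $\Lambda$ is ``regular'' if $\Lambda^{\perp}$ has
codimension $s\dim\Lambda$. It is ``admissible'' if in addition the
induced system, which then has $n-(s+1)\dim\Lambda$ variables, is
nonsingular.
\end{definition}

If $\Lambda$ is admissible and $[e]$ is admissible for the induced
system, then $\Lambda'$ is admissible, because
$\Lambda'^{\perp}/\Lambda'=e^{\perp}/\langle e\rangle$. When $s=1$
every $\Lambda$ is admissible, and passing to
$\Lambda^{\perp}/\Lambda$ removes $\dim\Lambda$ hyperbolic planes. For
$s=2$ we have the next lemma. Its first assertion is classical, and
its last may be found in \cite{CT} and \cite{BCR}.

\begin{lemma}\label{pair}
Let $F,G$ be a nonsingular pair in $m\ge 5$ variables, with $F$
nonsingular. Put $A=F^{-1}G$ and $R(x)=F(Ax)$. Then $A$ has distinct
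eigenvalues, the system $F,G,R$ is nonsingular, and a generic point of
$F=G=0$ is admissible.
\end{lemma}

We work over the algebraic closure. An eigenvector $e$ of $A$ has
$F(e)\not=0$, since otherwise it would be a singular zero of the pair.
This rules out eigenspaces of dimension 2 or more. It also rules out a
$\lambda$-eigenvector $e=(A-\lambda)e'$, for which
$F(e)=F((A-\lambda)e,e')=0$. Hence the eigenvalues $\lambda_i$ are
distinct, and in a suitable basis $F,G,R$ are the first three of the
forms
\[F_j(x)=\sum_i\lambda_i^jx_i^2\;\;\;(j\ge 0).\]
By Vandermonde's determinant a non-trivial zero of $F_0,\ldots,F_k$
has more than $k+1$ non-zero coordinates, and for the same reason the
gradients there are independent. Thus each system $F_0,\ldots,F_k$ is
nonsingular.

A point which is not admissible lies on a line $L$ in $F=G=0$ which is
not regular. Then $Gp=Fq$ for some $p,q\in L$, not both zero. Thus
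$q=Ap$ and $p\not=0$. Since $F(p)=0$ the vector $p$ is not an
eigenvector, so that $L=\langle p,Ap\rangle$. As $F$ and $G$ vanish at
both $p$ and $Ap$, the point $[p]$ lies on $F_0=\ldots=F_3=0$, which
has dimension $m-5$. Such lines therefore sweep out a set of dimension
at most $m-4$, whereas $F=G=0$ has dimension $m-3$. This proves the
lemma.
\bigskip

We turn to the real places, beginning with an observation of Mordell.

\begin{lemma}\label{bal}
A nonsingular pair $F,G$ in $m\ge 5$ variables over $K$ has a
nonsingular $K$-linear combination whose index is $\lfloor m/2\rfloor$
at every infinite place.
\end{lemma}

We may take $F$ to be nonsingular. At a real place the path
$F\cos\theta+G\sin\theta$ leads from $F$ to $-F$. By Lemma \ref{pair}
it meets only finitely many singular forms, each of rank $m-1$, so the
signature changes in steps of at most 2. The signature is therefore
$0$ or $\pm1$ on some interval, and the lemma follows by weak
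approximation in $K$.
\bigskip

The next lemma will tell us which two of the three quadrics to use.
Its proof is modelled on that of the centre transversal theorem of
Dol'nikov \cite{dol} and \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV}.

\begin{lemma}\label{real}
Let $\bQ$ be a nonsingular system of three real forms in $n\ge 19$
variables, with a real zero $x\not=0$. For non-zero $u\in\R^3$ put
$H_u=\{z\in\R^n:\,\bQ(x,z)\in\R u\}$. Then there is a non-empty open
set of $u$ with the following properties.
\begin{enumerate}
\item[(i)] Every form $t.\bQ$ with $t\not=0$ and $t.u=0$ has at least
five negative eigenvalues on $H_u$.
\item[(ii)] There is a real zero $x'$ of $\bQ$ with $\bQ(x,x')=u$.
\end{enumerate}
\end{lemma}

The map $z\mapsto\bQ(x,z)$ is onto $\R^3$, so $H_u$ has codimension 2
and varies continuously with $u$. Let $C$ be the set of pairs $(u,t)$
of orthogonal unit vectors for which $t.\bQ$ has at most four negative
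eigenvalues on $H_u$. This set is compact. We write $C_u$ for its
fibre over $u$.

We claim that $0$ is not in the convex hull of $C_u$. Since $C_u$ lies
in a two-dimensional space, we would otherwise have
$a_1t_1+a_2t_2+a_3t_3=0$ with $t_i\in C_u$, $a_i\ge 0$ and $a_1>0$.
Let $U_i\subseteq H_u$ be the sum of the eigenspaces of
$t_i.\bQ|_{H_u}$ with non-negative eigenvalue. Then
$U=U_1\cap U_2\cap U_3$ has dimension at least $n-2-12\ge 5$. The
relation forces $t_1.\bQ$ to vanish on $U$, so that $U$ lies in the
kernel of $t_1.\bQ|_{H_u}$. Lemma \ref{zak} now shows that the complex
zeros of $\bQ$ in $\Proj(U)$ form a set of dimension at most 1. This
is impossible, since they are cut out by two quadrics in a projective
space of dimension at least 4.

For each $u$ there is therefore a vector $\sigma\in\R^3$ with
$\sigma.t>0$ for all $t\in C_u$. As $C$ is compact the same $\sigma$
works for all nearby $u$. A partition of unity then gives a continuous
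map $\sigma:S^2\to\R^3$ with $\sigma(u).t>0$ for all $(u,t)\in C$.
Every tangent vector field on $S^2$ has a zero, so $\sigma(u)\in\R u$
for some $u$. For this $u$ the set $C_u$ must be empty, and by
compactness it remains empty nearby. Thus (i) holds on a non-empty
open cone.

It remains to deduce (ii) from (i). Let $\bF$ be a pair spanning the
forms in (i), and choose $w$ with $\bQ(x,w)=u$. The conditions
$\bQ(x,z)=0$ and $\bF(w,z)=0$ define a subspace of codimension at most
3 in $H_u$. By (i) and (C) it contains a vector $z$ with
$\bF(z)=-\bF(w)$. Then $\bF(w+z)=0$, so that $\bQ(w+z)=\lambda u$ for
some real $\lambda$, and we may take $x'=w+z-\lambda x/2$.

\section{Global Lines and Planes}

We first show that linear sections have local points outside a set of
places which does not depend on the section.

\begin{lemma}\label{unif}
Let $X$ be the zero locus of a nonsingular system of quadratic forms
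over $K$, and suppose that $\dim X\ge 2c+1$. Then there is a finite
set of places $S_0(X,c)$, containing the infinite ones, such that the
restriction of the system to any $K$-subspace $M$ of codimension $c$
has a nonsingular zero over $K_v$ for all $v\not\in S_0(X,c)$.
\end{lemma}

For almost all $v$ the system reduces to a nonsingular system over a
residue field of odd characteristic. The $v$-integral vectors of $M$
reduce to a subspace of codimension $c$. Let $Z$ be the zero scheme of
the reduced system in this subspace. Each component of $Z$ has
dimension at least $\dim X-c\ge c+1$, and by Lemma \ref{zak} the
gradients are independent outside a set of dimension at most $c-1$.
Hence $Z$ is a complete intersection, smooth in codimension one, and
so geometrically integral. By (D) it has a smooth point once the
residue field is large in terms of the number of variables. Hensel's
Lemma lifts this to the required zero.
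\bigskip

For the next two lemmas we fix a form $Q$ and a system $\bF$ of $s$
forms over $K$, where $s=1$ or $2$, in
\[n\ge 7s+3\]
variables. We assume that $(Q,\bF)$ and $\bF$ are both nonsingular,
and write $X\subset Y$ for their zero loci. The notation
$\Lambda^{\perp}$ always refers to $\bF$. Since
$\dim X=n-s-2\ge 6s+1$, we may fix a finite set of places
$S\supseteq S_0(X,3s)$.

\begin{lemma}\label{line}
Suppose that $Y$, and $Y_P$ for every admissible $K$-point $P$,
satisfy the Hasse principle and weak approximation, and have
$K_v$-points for all $v\not\in S$. For each $v\in S$ let $L_v$ be a
regular $K_v$-line in $Y$, on which $Q$ is nonsingular and has a
$K_v$-zero $[x_v]$. Then there are admissible $K$-lines $L$ in $Y$
arbitrarily close to all the $L_v$, on which $Q$ is nonsingular and
has $K_v$-zeros $[y_v]$ arbitrarily close to the $[x_v]$.
\end{lemma}

Write $L_v=\langle e_v,f_v\rangle$, and choose a generic $K$-point
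$P=[e]$ of $Y$ with $e$ close to each $e_v$. By Lemma \ref{pair} it is
admissible. Consider the $2s$ equations $\bF(f)=\bF(e,f)=0$ in $f$.
When $e=e_v$ their gradients at $f_v$ are independent, because $L_v$
is regular. The implicit function theorem therefore gives a solution
$f_v'$ close to $f_v$. These solutions define $K_v$-points of $Y_P$,
which we approximate by a generic $K$-point. The corresponding line
$L$ is admissible, again by Lemma \ref{pair}, and is close to each
$L_v$. The remaining assertions follow by continuity, since $[x_v]$ is
a simple zero of $Q$ on $L_v$.

\begin{definition}
An admissible $K$-plane $\Pi$ in $Y$ is ``good'' if $Y_\Pi$ has a
$K$-point and satisfies weak approximation.
\end{definition}

The following lemma is the main step of the proof.

\begin{lemma}\label{key}
Let $L$ be an admissible $K$-line in $Y$, on which $Q$ is nonsingular
and has a $K_v$-zero $[y_v]$ for each $v\in S$. Suppose that the good
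planes containing $L$ are Zariski-dense in $Y_L$. Then $X$ has
$K$-points arbitrarily close to all the $[y_v]$.
\end{lemma}

We begin by choosing a good plane on which $Q$ is nonsingular. Write
$L^{\perp}=L\oplus M$, with $M$ orthogonal to $L$ for $Q$. Then $M$
has codimension $2s+2$, and we may view $Y_L$ as a subvariety of
$\Proj(M)$, of dimension $n-3s-3$. If $Q$ vanished on $Y_L$, the
gradients of $(Q,\bF)$ would be dependent on $M$ at every point of
$Y_L$. Lemma \ref{zak} would then give $n-3s-3\le 2s+1$, contrary to
$n\ge 7s+3$. Hence there is a good plane $\Pi=L+\langle e\rangle$ with
$e\in M$ and $Q(e)\not=0$, and $Q$ is nonsingular on it.

Let $T$ be the set of places at which the ternary form $Q|_\Pi$ is
anisotropic. It is finite by (A), and is disjoint from $S$. If $T$ is
empty we apply (A) to the conic $Q=0$ in $\Pi$, and the lemma follows.
Otherwise we write $\Pi^{\perp}=\Pi\oplus W$, with $W$ orthogonal to
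$\Pi$ for $Q$, and view $Y_\Pi$ as a subvariety of $\Proj(W)$. On
$\Pi^{\perp}$ the equations for $X$ become
\begin{equation}\label{split}
Q(y)+Q(w)=0,\;\;\;\bF(w)=0\;\;\;\;(y\in\Pi,\;w\in W).
\end{equation}
As $\Pi^{\perp}$ has codimension $3s$, Lemma \ref{unif} provides a
nonsingular solution over $K_v$ for each $v\in T$. We may assume that
$y\not=0$. For if $y=0$, the gradients with respect to $w$ alone are
independent, and the implicit function theorem solves (\ref{split})
for every small $y$. Since $Q|_\Pi$ is anisotropic at $v$, we obtain a
point $[w_v]\in Y_\Pi(K_v)$ such that $-Q(w_v)$ is a non-zero value of
$Q|_\Pi$.

Because $\Pi$ is good we can find $[w]\in Y_\Pi(K)$ such that $Q(w)$
lies in the square class of $Q(w_v)$ for every $v\in T$. Then $Q=0$
defines a nonsingular quadric surface in $\Pi+\langle w\rangle$. It
has $K_v$-points for $v\in T$ by construction, and for all other $v$
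by the definition of $T$. It lies in $X$ and contains the points
$[y_v]$, so the lemma follows from (A).
\bigskip

Taking $s=1$ we recover as much of the known theory of pairs as we
need.

\begin{lemma}\label{two}
Let $F,G$ be a nonsingular pair in $m\ge 10$ variables over $K$. If
$m=10$, suppose that $F$ is nonsingular and has index at least $4$.
Then $F=G=0$ satisfies the Hasse principle and weak approximation.
\end{lemma}

By Lemma \ref{bal} and (A) we may assume that $F$ is nonsingular of
index at least 4 when $m\ge 11$ too. We take $\bF=(F)$ and $Q=G$. For
every $K$-space $\Lambda$ in $Y$ with $\dim\Lambda\le 3$, the variety
$Y_\Lambda$ is a nonsingular quadric of dimension at least 2 with a
$K$-point. Thus the first hypothesis of Lemma \ref{line} holds.
Moreover every $K$-plane in $Y$ is good, so the density hypothesis of
Lemma \ref{key} holds for every $K$-line.

Suppose that we are given points $P_v=[x_v]\in X(K_v)$ for all $v$, to
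be approximated on a finite set $S$. We enlarge $S$ to contain
$S_0(X,3)$. The linear form $Gx_v$ is not a multiple of $Fx_v$, so it
induces a non-zero linear form on $P_v^{\perp}/P_v$. The $K_v$-points
of the quadric $Y_{P_v}$ are Zariski-dense, so one of them, $[f_v]$
say, has $G(x_v,f_v)\not=0$. Then $G$ is nonsingular on the line
$L_v=\langle x_v,f_v\rangle$ in $Y$, and Lemmas \ref{line} and
\ref{key} complete the proof.

\section{Completion of the Proof}

Now let $\bQ=(Q_1,Q_2,Q_3)$ be as in Theorem \ref{main}. Suppose that
we are given points $[x_v]\in X(K_v)$ for all $v$, to be approximated
on a finite set $S$. We enlarge $S$ to contain $S_0(X,6)$, which does
not depend on the choice of basis for the system. The theorem follows
from Lemma \ref{key}, with $s=2$, once we have the next two results.

\begin{lemma}\label{start}
The system $\bQ$ has a basis $Q,F,G$ over $K$, with $F,G$ a
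nonsingular pair, such that $Y:F=G=0$ contains admissible $K$-lines
$L$ with the following properties.
\begin{enumerate}
\item[(i)] The form $Q$ is nonsingular on $L$, and for each $v\in S$
it has a $K_v$-zero there, as close as we wish to $[x_v]$.
\item[(ii)] At each real place, every non-trivial real combination of
$F$ and $G$ has at least three negative eigenvalues on $L^{\perp}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{dense}
For any such line $L$, the good planes containing $L$ are
Zariski-dense in $Y_L$.
\end{lemma}

To prove Lemma \ref{start} we consider, for $v\in S$, the $K_v$-zeros
$x'$ of $\bQ$ for which the six linear forms $Q_ix_v$ and $Q_ix'$ are
independent. By Lemma \ref{zak}, with $M=\{z:\bQ(x_v,z)=0\}$, this
excludes only a subset of $X$ of dimension at most 2. Such $x'$ are
therefore dense among all the $K_v$-zeros. At each of them the map
$z\mapsto(\bQ(z),\bQ(x_v,z))$ is a submersion. Hence the values
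$\bQ(x_v,x')$ form a non-empty open set $\Omega_v\subseteq K_v^3$. For
real $v$ this set meets the open set of Lemma \ref{real}, by part (ii)
of that lemma and the density just noted. In this case we replace
$\Omega_v$ by the intersection.

Choose a generic $u\in K^3$ lying in every $\Omega_v$, and write
$u=\bQ(x_v,x_v')$ with $x_v'$ as above. Take a basis $Q,F,G$ in which
$u$ becomes $(1,0,0)$. The pair $F,G$ is nonsingular by Bertini's
theorem. Each $L_v=\langle x_v,x_v'\rangle$ is a regular line in $Y$,
and $Q$ is nonsingular on it since $Q(x_v,x_v')=1$. The pair $F,G$ has
$n$ variables, and the pair induced at an admissible point has $n-3$.
By Lemma \ref{two} and (B) we may therefore apply Lemma \ref{line},
which gives admissible lines $L$ satisfying (i).

For real $v$ the space $L_v^{\perp}$ has codimension 2 in
$x_v^{\perp}=H_u$. Thus (ii) holds for $L_v$, by Lemma \ref{real}(i).
It is an open condition on regular lines, since the combinations may
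be taken from a compact circle. Hence it holds for $L$ when $L$ is
close enough to the $L_v$. This proves Lemma \ref{start}.
\bigskip

We turn to Lemma \ref{dense}. Let $\Pi$ be any admissible $K$-plane
containing $L$. Then $Y_L$ and $Y_\Pi$ are given by nonsingular pairs
in $n-6\ge 13$ and $n-9\ge 10$ variables. Both have points at all
finite places, by (B). Since $\Pi^{\perp}$ has codimension 2 in
$L^{\perp}$, both have points at all real places, by (ii) and (C).
Lemma \ref{two} now shows that $Y_L$ has a $K$-point and satisfies
weak approximation. If $n\ge 20$ it also shows that $\Pi$ is good. As
a generic point of $Y_L$ is admissible, this settles the case
$n\ge 20$.

When $n=19$ we must arrange in addition that $F$ induces a nonsingular
form of index at least 4 on $\Pi^{\perp}/\Pi$. From now on we regard
$F$ and $G$ as forms on the 13-dimensional space $L^{\perp}/L$. By
Lemma \ref{bal} we may suppose that $F$ is nonsingular there, with
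index 6 at each infinite place. By (A) its index is then 6 outside a
finite set $T'$ of finite places. Define $A$ and $R$ as in Lemma
\ref{pair}. A generic $K$-point $[e]$ of $Y_L$ has $R(e)\not=0$ and
gives an admissible plane $\Pi$. The conditions defining $e^{\perp}$
are $F(e,z)=F(Ae,z)=0$, and we have $F(e,Ae)=G(e)=0$. Hence
\[F\cong\mathbb{H}\perp\langle R(e)\rangle\perp F',\]
where $\mathbb{H}$ is a hyperbolic plane and $F'$ is the
10-dimensional form induced on
$e^{\perp}/\langle e\rangle=\Pi^{\perp}/\Pi$. It follows that $F'$ is
nonsingular, with index at least 4 outside $T'$. If its index is less
than 4 at some $v\in T'$, then by (A) it is the sum of three
hyperbolic planes and a quaternary form of square determinant. In this
case $R(e)$ lies in the square class of $\det F$ in $K_v$.

It therefore suffices to show that $R$ takes at least two non-zero
square classes on $Y_L(K_v)$, for each $v\in T'$. Weak approximation
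will then give a Zariski-dense set of $K$-points $[e]$ for which $F'$
has index at least 4 at every place, and hence over $K$. The
corresponding planes are good, by Lemma \ref{two}.

Two applications of (B), in 13 and in 10 variables, show that $Y_L$
contains a $K_v$-line. Suppose first that $R$ has a $K_v$-zero on this
line. By Lemma \ref{pair} it is a nonsingular zero of $(F,G,R)$, so
this system takes the value $(0,0,\rho)$ for every small
$\rho\in K_v$, and all square classes occur. Otherwise the restriction
of $R$ to the line is a multiple of the norm form of a quadratic
extension of $K_v$. The norms have index 2 in $K_v^*$, while the
squares have index at least 4, so again at least two classes occur.
This proves Lemma \ref{dense}, and with it Theorem \ref{main}.

\end{document}
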